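\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\TX}[1]{\overline{T}_{X,#1}}
\newcommand{\TY}[1]{\overline{T}_{Y,#1}}
\newcommand{\muX}[1]{\widetilde{\mu}_{X,#1}}
\newcommand{\muY}[1]{\widetilde{\mu}_{Y,#1}}
\newcommand{\leIFR}[1]{\leq_{#1\text{-}\mathrm{IFR}}}
\numberwithin{equation}{section}

\title{A short proof of the iterated failure rate ordering\\ of parallel systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arab, Hadjikyriakou and Oliveira proved that a parallel system of two identical exponential components ages faster than one of two different exponential components, in the $s$-IFR order, for every $s\geq1$. We give a short, self-contained proof by induction on $s$, with no counting of roots and no separation into cases. It rests on a general criterion: the $s$-IFR order passes from $s$ to $s+1$ whenever the $s$-iterated distribution of the smaller variable has a convex mean residual life. The same argument proves the result for any number of components.
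\end{abstract}

\section{Introduction}
In reliability theory, the ageing of a system is usually read from its failure rate, and the distributions with increasing failure rate (IFR) are the basic model for wear; see Barlow and Proschan~\cite{BP81}. To say that one system ages faster than another, whatever their time scales, one uses the convex transform order of van Zwet~\cite{VZ64}, also called the IFR order. Weaker comparisons based on the mean residual life, the DMRL and NBUE orders, were studied by Kochar and Wiens~\cite{KW87}. Shaked and Shanthikumar~\cite{SS07} give an account of all three.

\medskip

Replacing a distribution repeatedly by its equilibrium distribution produces the iterated distributions of Averous and Meste~\cite{AM89} and Fagiuoli and Pellerey~\cite{FP93}. Nanda et al.~\cite{Nanda} defined the $s$-IFR order as the convex transform order between the $s$-iterated distributions, and Arab and Oliveira~\cite{AO19} studied it within the Gamma and Weibull families. This order is not hereditary: Arab et al.~\cite[Section~5]{AHO} exhibit two variables that are ordered for $s=1$ and not for $s=2$.

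\medskip

For parallel systems of independent exponential components, Kochar and Xu~\cite{KX09} showed that a homogeneous system is smaller in the $1$-IFR order than a heterogeneous one of the same size. Two heterogeneous systems need not be comparable, as shown by Arab et al.~\cite{AHO2}. The main theorem of~\cite{AHO}, Theorem~7.1, establishes the comparison of Kochar and Xu for every $s\geq1$, when the systems have two components. Its proof, the only one we know of for general $s$, obtains in turn an inequality between the iterated tails, the $s$-IFRA order and the $s$-IFR order. It bounds the number of roots of exponential sums and follows their signs through $s$ derivatives, the last two stages requiring six and seven cases.

\medskip

Here we show that the failure of heredity does not affect this problem. If the smaller of two distributions has a convex mean residual life, the convex transform order between them passes to their equilibrium distributions (Theorem~\ref{thm:crit}). Every iterated distribution of a homogeneous parallel system has this convexity, which for two components is visible from an explicit formula. What remains is the case $s=1$, and we include its brief proof. The whole argument uses only calculus and the Cauchy--Schwarz and arithmetic--geometric mean inequalities. It also removes the restriction to two components (Theorem~\ref{thm:main}).

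\medskip

Section~2 sets the notation and records two elementary lemmas. Section~3 shows that the convexity we need survives iteration, a fact required only for systems with more than two components. The criterion is proved in Section~4 and applied to parallel systems in Section~5.

\section{Preliminaries}
By a \emph{lifetime} we mean a nonnegative random variable $X$ whose density $f_X$ is positive and continuously differentiable on $(0,\infty)$, and for which the constants $\muX{s}$ below are finite. The words increasing and decreasing have their weak meaning, $s$ is an integer, and derivatives are taken on $(0,\infty)$.

\begin{defn}
The \emph{iterated tails} of a lifetime $X$ are given by $\TX{0}=f_X$ and, for $s\geq0$ and $x\geq0$,
\[
\TX{s+1}(x)=\frac{1}{\muX{s}}\int_x^\infty\TX{s}(t)\,dt,
\qquad
\muX{s}=\int_0^\infty\TX{s}(t)\,dt.
\]
\end{defn}

Thus $\TX{1}=1-F_X$, where $F_X$ is the distribution function of $X$. For $s\geq1$, the function $\TX{s}$ maps $[0,\infty)$ continuously onto $(0,1]$, and on $(0,\infty)$ it is of class $C^2$ with negative derivative. We shall work with the reciprocal of its failure rate,
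\[
\rho_{X,s}(x)=-\frac{\TX{s}(x)}{\TX{s}'(x)},\qquad x>0,\quad s\geq1.
\]
By the definition of $\TX{s+1}$,
\begin{equation}\label{eq:mrl}
\rho_{X,s+1}(x)=\frac{1}{\TX{s}(x)}\int_x^\infty\TX{s}(t)\,dt,
\end{equation}
so $\rho_{X,s+1}$ is also the mean residual life of the $s$-iterated distribution. Differentiation of \eqref{eq:mrl} gives
\begin{equation}\label{eq:ode}
\rho_{X,s+1}'=\frac{\rho_{X,s+1}}{\rho_{X,s}}-1.
\end{equation}

\begin{defn}[Nanda et al.~\cite{Nanda}]
For lifetimes $X$ and $Y$ and $s\geq1$, put $c_s=\TY{s}^{-1}\circ\TX{s}$. We write $X\leIFR{s}Y$ if $c_s$ is convex on $[0,\infty)$.
\end{defn}

The function $c_s$ is a continuous increasing bijection of $[0,\infty)$, of class $C^2$ on $(0,\infty)$. Replacing $X$ by $aX$, with $a>0$, replaces $c_s(x)$ by $c_s(x/a)$, so the scale of $X$ does not affect the order. Taking logarithmic derivatives in $\TY{s}(c_s(x))=\TX{s}(x)$, we get
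\begin{equation}\label{eq:slope}
c_s'(x)=\frac{\rho_{Y,s}(c_s(x))}{\rho_{X,s}(x)}.
\end{equation}
One more differentiation turns the order into a pointwise inequality.

\begin{lem}\label{lem:test}
$X\leIFR{s}Y$ if and only if $\rho_{Y,s}'(c_s(x))\geq\rho_{X,s}'(x)$ for every $x>0$.
\end{lem}
\begin{proof}
From \eqref{eq:slope},
\[
c_s''(x)=\frac{c_s'(x)}{\rho_{X,s}(x)}\Bigl(\rho_{Y,s}'(c_s(x))-\rho_{X,s}'(x)\Bigr),
\]
and the first factor is positive.
\end{proof}

We also need a standard fact about averages over a tail.

\begin{lem}\label{lem:avg}
Let $w>0$ and $\varphi$ be continuous on $(0,\infty)$, with $w$ and $\varphi w$ integrable at infinity. If $\varphi$ is increasing, then
\[
A(x)=\frac{\int_x^\infty\varphi(t)w(t)\,dt}{\int_x^\infty w(t)\,dt}
\]
satisfies $A\geq\varphi$ and is increasing on $(0,\infty)$.
\end{lem}
\begin{proof}
The inequality holds because $\varphi(t)\geq\varphi(x)$ for $t\geq x$. Hence
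$A'(x)=w(x)\bigl(A(x)-\varphi(x)\bigr)\big/\int_x^\infty w(t)\,dt\geq0$.
\end{proof}

\section{A hereditary convexity property}
It is known that an increasing failure rate remains increasing under iteration (see Navarro and Hernandez~\cite{NH04}). An integration by parts proves this, and shows that convexity of the reciprocal failure rate is carried along with it.

\begin{prop}\label{prop:conv}
Let $X$ be a lifetime and $s\geq1$. If $\rho_{X,s}$ is decreasing and convex, then so is $\rho_{X,s+1}$.
\end{prop}
\begin{proof}
The derivative $\rho_{X,s}'$ is nonpositive and increasing, and in particular bounded at infinity. By Lemma~\ref{lem:avg}, its average
\[
B(x)=\frac{\int_x^\infty\rho_{X,s}'(t)\,\TX{s}(t)\,dt}{\int_x^\infty\TX{s}(t)\,dt}
\]
is also nonpositive and increasing. The product $\rho_{X,s}\TX{s}$ has derivative $(\rho_{X,s}'-1)\TX{s}$, and it vanishes at infinity because $\rho_{X,s}$ is positive and decreasing. Therefore
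\[
\rho_{X,s}(x)\,\TX{s}(x)=\bigl(1-B(x)\bigr)\int_x^\infty\TX{s}(t)\,dt,
\]
that is, $\rho_{X,s}=(1-B)\rho_{X,s+1}$. Now \eqref{eq:ode} gives $\rho_{X,s+1}'=\frac{1}{1-B}-1$, which is nonpositive and increasing.
\end{proof}

\section{A criterion for heredity of the $s$-IFR ordering}
The following result is the inductive step. Its convexity assumption involves only the smaller variable.

\begin{thm}\label{thm:crit}
Let $X$ and $Y$ be lifetimes and $s\geq1$. If $X\leIFR{s}Y$ and $\rho_{X,s+1}$ is convex, then $X\leIFR{(s+1)}Y$.
\end{thm}
\begin{proof}
The substitution $y=c_s(t)$ gives
\[
\int_x^\infty c_s'(t)\,\TX{s}(t)\,dt=\int_{c_s(x)}^\infty\TY{s}(y)\,dy<\infty.
\]
We may thus apply Lemma~\ref{lem:avg} to the increasing function $\varphi=c_s'$, with weight $w=\TX{s}$. By \eqref{eq:mrl} and $\TY{s}(c_s(x))=\TX{s}(x)$, the resulting average is
\begin{equation}\label{eq:A}
A(x)=\frac{\rho_{Y,s+1}(c_s(x))}{\rho_{X,s+1}(x)}
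=\frac{\muY{s}}{\muX{s}}\cdot\frac{\TY{s+1}(c_s(x))}{\TX{s+1}(x)}.
\end{equation}

First, $A\geq c_s'$. By \eqref{eq:slope} and the first expression in \eqref{eq:A}, this reads
\[
\frac{\rho_{Y,s+1}(c_s(z))}{\rho_{Y,s}(c_s(z))}\geq\frac{\rho_{X,s+1}(z)}{\rho_{X,s}(z)},\qquad z>0,
\]
which, by \eqref{eq:ode} for $X$ and for $Y$, is the same as
\begin{equation}\label{eq:first}
\rho_{Y,s+1}'(c_s(z))\geq\rho_{X,s+1}'(z),\qquad z>0.
\end{equation}

Second, $A$ is increasing. The last quotient in \eqref{eq:A} tends to $1$ as $x\to0$, so it is always at least $1$. Hence $\TY{s+1}(c_s(x))\geq\TX{s+1}(x)=\TY{s+1}(c_{s+1}(x))$, and therefore
\begin{equation}\label{eq:second}
c_{s+1}(x)\geq c_s(x),\qquad x>0.
\end{equation}

Now fix $x>0$. By \eqref{eq:second}, $c_{s+1}(x)=c_s(z)$ for some $z\geq x$. Using \eqref{eq:first} and then the convexity of $\rho_{X,s+1}$,
\[
\rho_{Y,s+1}'(c_{s+1}(x))=\rho_{Y,s+1}'(c_s(z))\geq\rho_{X,s+1}'(z)\geq\rho_{X,s+1}'(x).
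\]
Lemma~\ref{lem:test} gives $X\leIFR{(s+1)}Y$.
\end{proof}

\begin{rem}
The two intermediate inequalities are classical. They say that the $s$-iterated distributions are ordered in the DMRL and the NBUE sense, respectively, and both orders are known consequences of the convex transform order (Kochar and Wiens~\cite{KW87}; see also \cite[Section~4.B]{SS07}). Formula \eqref{eq:slope} and condition \eqref{eq:second} also appear in Nanda et al.~\cite{Nanda}. What we add is the last step, where convexity moves the comparison from the point $c_s(x)$ to the point $c_{s+1}(x)$. In the counterexample of \cite[Section~5]{AHO} this convexity is absent: the slope of the mean residual life of the smaller variable drops from $2$ to $1$ at $x=5$.
\end{rem}

\section{Ordering of parallel systems with exponential components}
Fix integers $1\leq k\leq n$ and let
\begin{equation}\label{eq:systems}
X=\max(X_1,\ldots,X_n),\qquad Y=\max(Y_1,\ldots,Y_k),
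\end{equation}
where the $X_i$ are independent exponential variables with a common rate, and the $Y_i$ are independent exponential variables with arbitrary rates $\lambda_1,\ldots,\lambda_k>0$. After rescaling $X$, we take the common rate to be $1$. The setting of \cite[Theorem~7.1]{AHO} is $n=k=2$ and $(\lambda_1,\lambda_2)=(1,\lambda)$. We have
\[
F_X(x)=(1-e^{-x})^n,\qquad F_Y(x)=\prod_{i=1}^k(1-e^{-\lambda_ix}).
\]
Both densities are positive on $(0,\infty)$ and are finite linear combinations of decaying exponentials. The iterated tails are then such combinations too, so $X$ and $Y$ are lifetimes in the sense of Section~2.

\medskip

We begin with $s=1$. For $k=n$ this is Theorem~3.1 of Kochar and Xu~\cite{KX09}, and we prove it only to keep the paper self-contained. As far as we recall, the use of the two classical inequalities below is also theirs, and we claim no novelty for it.

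\begin{prop}\label{prop:base}
For $X$ and $Y$ as in \eqref{eq:systems}, $X\leIFR{1}Y$.
\end{prop}
\begin{proof}
Put $u_i=e^{-\lambda_ix}$ and $G=\prod_{i=1}^k(1-u_i)^{1/n}$. The inverse of $c_1$ is the increasing function $h=F_X^{-1}\circ F_Y=-\log(1-G)$, so it suffices to show that $h$ is concave. With $g=G'/G$ we have
\[
g=\frac1n\sum_{i=1}^k\frac{\lambda_iu_i}{1-u_i},\qquad
-g'=\frac1n\sum_{i=1}^k\frac{\lambda_i^2u_i}{(1-u_i)^2},\qquad
h''=\frac{G}{(1-G)^2}\bigl(g^2+(1-G)g'\bigr).
\]
The arithmetic--geometric mean inequality, applied to $1-u_1,\ldots,1-u_k$ together with $n-k$ ones, gives $G\leq1-\frac1n\sum_{i=1}^ku_i$. Combining this with the Cauchy--Schwarz inequality,
\[
g^2\leq(-g')\cdot\frac1n\sum_{i=1}^ku_i\leq(-g')(1-G).
\]
Hence $h''\leq0$.
\end{proof}

\begin{prop}\label{prop:hom}
For $X$ as in \eqref{eq:systems}, $\rho_{X,s}$ is convex for every $s\geq1$.
\end{prop}
\begin{proof}
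With $p=1-e^{-x}$,
\[
\rho_{X,1}(x)=\frac{1-p^n}{np^{n-1}(1-p)}=\frac1n\sum_{j=0}^{n-1}p^{-j}.
\]
The function $1/p=\sum_{\ell\geq0}e^{-\ell x}$ is positive, decreasing and convex, and so are its powers. Thus $\rho_{X,1}$ is decreasing and convex, and Proposition~\ref{prop:conv} carries this to every $s$.
\end{proof}

\begin{thm}\label{thm:main}
For $X$ and $Y$ as in \eqref{eq:systems}, $X\leIFR{s}Y$ for every $s\geq1$.
\end{thm}
\begin{proof}
Proposition~\ref{prop:base} is the case $s=1$. If $X\leIFR{s}Y$, then $X\leIFR{(s+1)}Y$ by Theorem~\ref{thm:crit}, since $\rho_{X,s+1}$ is convex by Proposition~\ref{prop:hom}.
\end{proof}

\begin{rem}
For the theorem as stated in~\cite{AHO}, Section~3 may be skipped. Indeed, when $n=2$,
\[
\TX{s}(x)=\frac{2^se^{-x}-e^{-2x}}{2^s-1},\qquad
\rho_{X,s}(x)=1+\frac{1}{2^se^x-2}=1+\frac12\sum_{\ell\geq1}2^{(1-s)\ell}e^{-\ell x},
\]
and the last expression is convex term by term.
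\end{rem}

Taking all the rates equal in Theorem~\ref{thm:main} compares homogeneous systems of different sizes. The case $s=1$ of the next statement appears in \cite[Section~7]{AHO}.

\begin{cor}
Let $X_1,X_2,\ldots$ be independent exponential variables with a common rate. For $1\leq k\leq n$ and every $s\geq1$,
\[
\max(X_1,\ldots,X_n)\leIFR{s}\max(X_1,\ldots,X_k).
\]
\end{cor}

\begin{rem}
In Theorem~\ref{thm:main}, $c_s$ is convex and $c_s(0)=0$, so $c_s(x)/x$ is increasing. This is the $s$-IFRA order between $X$ and $Y$. In~\cite{AHO} it has to be established before the main theorem, whereas here it follows from it.
\end{rem}

\end{document}
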